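\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\textsc{Opt}\xspace}
\newcommand{\Det}{\textsc{Det}\xspace}
\newcommand{\Rand}{\textsc{Rand}\xspace}
\newcommand{\Alg}{\textsc{Alg}\xspace}
\newcommand{\Grid}{\textsc{Grid}\xspace}
\newcommand{\Blocks}{\textsc{Blocks}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Randomization Helps for Line Aggregation with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online line aggregation, requests appear on a half-line and accumulate delay costs until they are served. A service of depth $y$ costs $y$ and clears all requests within distance $y$ from the origin. No deterministic algorithm is better than $4$-competitive, and the best known upper bound, with or without randomization, has been $5$ since 2013. We show that randomization breaks the deterministic barrier: for arbitrary delay functions, we give an algorithm whose ratio is arbitrarily close to $1/(1-e^{-1/e}) < 3.25$. The algorithm is \emph{non-clairvoyant}, i.e., it never looks at future delays. We then study the limits of such algorithms. We prove that their randomized ratio is at least $20/7 \approx 2.857$, so they cannot match the ratio $e$ achievable for deadlines, and that their deterministic ratio is exactly $5$. The exact randomized ratio remains open.
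\end{abstract}

\section{Introduction}

\emph{Online aggregation} asks how long to hold back work so that it can share a fixed cost with work that has not yet appeared. Typical examples are control messages traveling up a multicast tree and orders in a supply chain. In the \emph{multi-level aggregation problem} \citep{BBB20}, requests arrive at the nodes of a weighted rooted tree. An algorithm serves them by paying for rooted subtrees, and it also pays for the time that each request has waited. On a single edge, this is the TCP acknowledgment problem, whose optimal deterministic and randomized competitive ratios are $2$ and $e/(e-1)$ \citep{DGS01,Sei00,KKR03}.

\emph{Line aggregation} is the case where the tree is a path. Here an algorithm has to decide both \emph{when} to serve and \emph{how deep} to go. The first decision resembles ski rental, and the second one resembles online bidding. \citet{BKV12} gave an $8$-competitive algorithm, and \citet{BBC13} improved the ratio to $5$. Deterministic algorithms cannot be better than $4$-competitive, even for linear delays \citep{BBB21}.

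If requests have deadlines and no delay costs, the first decision is trivial: one waits until some deadline is reached. The optimal ratios are then those of online bidding, namely $4$ for deterministic algorithms \citep{BBB21} and $e$ for randomized ones \citep{Lu26}. With delay costs, the two decisions interact. To the best of our knowledge, no randomized algorithm was known to beat the ratio $5$, and it was open whether randomization helps at all.

\subsection{Our Results and Technical Overview}

We show that randomization helps, even for algorithms that learn the delays only as they accrue (see Section~\ref{sec:problem} for the model). Table~\ref{tab:results} summarizes the bounds.

\paragraph{A randomized algorithm.}
Our main result is the following.

\begin{theorem}\label{thm:upper}
Let $\rho := 1/(1-e^{-1/e}) \approx 3.2489$. For every $\eps>0$, there is a randomized non-clairvoyant algorithm for line aggregation with arbitrary delay functions whose competitive ratio is at most $\rho+\eps$.
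\end{theorem}

We view each point $z$ of the half-line as a separate TCP acknowledgment instance, and we call it a \emph{level}. A request at position $x$ needs an acknowledgment on all levels up to $x$, but its delay may be used only once in the analysis. We therefore spread this delay over the levels on which the request is least covered. On each level, we apply the multiplicative update of \citet{BJN07}. Finally, we keep only the levels of a randomly shifted geometric grid, as in the bidding algorithm of \citet{CKNY08}, and each of them serves the line up to the next grid point. This last step multiplies the service cost by $e$ but does not affect the delay cost, and we tune the update to this asymmetry. Details can be found in Section~\ref{sec:upper}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Algorithms & Lower bound & Upper bound & Previous bounds\\
\midrule
randomized, clairvoyant & $e$ & $\mathbf{3.25}$ & $[e,5]$\\
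randomized, non-clairvoyant & $\mathbf{20/7}$ & $\mathbf{3.25}$ & $[e,5]$\\
deterministic, non-clairvoyant & $\mathbf{5}$ & $5$ & $[4,5]$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for line aggregation with delays. New bounds are in bold.}
\label{tab:results}
\end{table}

\paragraph{Limits of non-clairvoyant algorithms.}
One may hope that a better update rule would bring the ratio down to $e$, as for deadlines. We show that this is impossible without clairvoyance.

\begin{theorem}\label{thm:randlb}
Every randomized non-clairvoyant algorithm for line aggregation has competitive ratio at least $20/7$.
\end{theorem}

Our adversary moves away from the origin in jumps of random length, and it plays a short ski rental game after each jump. We analyze this process with an explicit potential function, which measures how far ahead of the adversary the algorithm has already served (see Section~\ref{sec:randlb}).

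For deterministic algorithms, we obtain a tight bound. Its upper half is essentially due to \citet{BBC13}. The lower half is new, and it shows that a deterministic algorithm can improve on theirs only by using future delays.

\begin{theorem}\label{thm:det}
The optimal competitive ratio of deterministic non-clairvoyant algorithms for line aggregation is exactly $5$.
\end{theorem}

We do not determine the optimal randomized ratio. Theorems~\ref{thm:upper} and~\ref{thm:randlb} narrow the range in which it lies, but a gap remains in both models.

\section{Preliminaries}\label{sec:prelim}

We write $\Alg(\sigma)$ for the cost of an algorithm \Alg on an instance $\sigma$, and $\Opt(\sigma)$ for the optimal offline cost. The adversary is oblivious.

\begin{definition}
An algorithm \Alg is \emph{$R$-competitive} if there is a constant $c$ such that $\E[\Alg(\sigma)] \le R\cdot\Opt(\sigma)+c$ for every instance $\sigma$.
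\end{definition}

Our upper bounds hold with $c=0$, and our lower bounds hold for every $c$.

\paragraph{Naming convention.}
We denote a generic deterministic algorithm by \Det and a randomized one by \Rand. Requests are indexed by $j$, and $(v)^+ := \max\{v,0\}$.

\paragraph{Min-max principle.}
We use the principle of \citet{Yao77} in the following form, which is obtained by averaging over the random choices of \Rand. If \Rand is $R$-competitive with constant $c$, then for every distribution $\pi$ over instances with $\E_{\sigma\sim\pi}[\Opt(\sigma)]<\infty$, some deterministic algorithm \Det in the support of \Rand satisfies $\E_{\sigma\sim\pi}[\Det(\sigma)] \le R\cdot\E_{\sigma\sim\pi}[\Opt(\sigma)]+c$.

\subsection{Problem Definition}\label{sec:problem}

\paragraph{Line aggregation.}
An instance is a finite sequence of requests, numbered $1,2,\dots$ in the order of arrival. Request $j$ has a position $x_j>0$, an arrival time $a_j$, a deadline $d_j\ge a_j$, and a continuous non-decreasing \emph{delay function} $\omega_j$ on $[a_j,d_j]$ with $\omega_j(a_j)=0$. A \emph{service} of depth $y$ at time $t$ costs $y$ and serves all pending requests $j$ with $a_j\le t$ and $x_j\le y$. Each request must be served by its deadline, and serving request $j$ at time $t$ incurs the delay cost $\omega_j(t)$. The goal is to minimize the sum of the service costs and the delay costs.

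Zero delay functions give the variant with deadlines. A common, distant deadline gives the variant with delays only.\footnote{Theorem~\ref{thm:upper} also holds if requests have no deadlines and their delays tend to infinity; see the end of Appendix~\ref{app:upper}.}

\paragraph{Clairvoyance.}
A \emph{clairvoyant} algorithm learns $x_j$, $d_j$ and $\omega_j$ at time $a_j$. A \emph{non-clairvoyant} algorithm learns only $x_j$ at that time. At any time $t$, it knows the delay functions of all released requests (served or not) up to time $t$, and it knows which deadlines have been reached. It may serve at time $t$ after seeing this information. Every non-clairvoyant algorithm is also a valid clairvoyant one.

Related work is discussed in Appendix~\ref{app:related}.

\section{Upper Bound for Randomized Algorithms}\label{sec:upper}

In this section, we define the algorithm of Theorem~\ref{thm:upper} and state the lemmas behind its analysis. Their proofs are given in Appendix~\ref{app:upper}. Throughout, we fix $\eta>0$ and let
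\[
 \beta := \frac{1}{e^{1/e}-1}, \qquad F(u) := e\cdot\ln\Big(1+\frac{u}{\beta}\Big)\quad\text{for } u\ge 0.
\]
Then $\rho=1+\beta$. The function $F$ is increasing and concave, with $F(0)=0$, $F(1)=1$ and $F'(u)=e/(\beta+u)$.

\subsection{Events and Marks}

We first replace continuous delays by discrete penalties. An \emph{event} is a triple $(j,t,\Delta)$. A schedule pays the \emph{penalty} $\Delta$ for this event unless it serves request $j$ at time $t$ or earlier.

Let $\delta_j := \eta\cdot x_j\cdot 2^{-j}$. For each integer $k\ge1$, we create an event $(j,t,\delta_j)$ at the first time $t$ when $\omega_j(t)=k\delta_j$, if there is such a time. We also create the event $(j,d_j,\infty)$. There are finitely many events, and a non-clairvoyant algorithm can recognize each of them when it occurs.

\begin{lemma}\label{lem:events}
For every feasible schedule with total delay cost $W$ and total penalty $P$, it holds that $P\le W\le P+\eta\cdot\Opt(\sigma)$.
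\end{lemma}

We number the events $i=1,2,\dots$ in the order of time, breaking ties arbitrarily, and we write event $i$ as $(j(i),t_i,\Delta_i)$. Requests arriving at time $t$ are released before the events of time $t$ are processed.

Each level $z>0$ has a counter $M(z)$, initially zero. We call its content \emph{marks}, and we think of marks as fractional acknowledgments on that level. The counters are updated deterministically.

\begin{quote}
\emph{Marking rule for event $i$: let $j=j(i)$, and let $m_i(z)$ be the amount of marks added to level $z$ since request $j$ arrived. Let $\lambda_i$ be the largest $\lambda\in[0,1]$ such that}
\begin{equation}\label{eq:rule}
 \int_0^{x_j}\big(F(\lambda)-F(m_i(z))\big)^+\,dz\le\Delta_i .
\end{equation}
\emph{For every $z\in(0,x_j]$, add $\mu_i(z):=(\lambda_i-m_i(z))^+$ marks to level $z$.}
\end{quote}

The left-hand side of \eqref{eq:rule} is continuous and non-decreasing in $\lambda$, and it vanishes at $\lambda=0$, so $\lambda_i$ is well defined. All these functions of $z$ are piecewise constant, with breakpoints only at request positions. We set $\mu_i(z):=0$ for $z>x_j$, and we define
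\[
 c_i(z):=F(m_i(z)+\mu_i(z))-F(m_i(z)),\qquad \alpha_i:=\int_0^\infty c_i(z)\,dz .
\]
Thus, $\alpha_i$ is the left-hand side of \eqref{eq:rule} for $\lambda=\lambda_i$, and
\begin{equation}\label{eq:alpha}
 \alpha_i\le\Delta_i,\quad\text{with equality whenever }\lambda_i<1 .
\end{equation}
We view $\alpha_i$ as the part of the penalty that we accept as evidence about \Opt, and $c_i(z)$ as the share of this evidence placed on level $z$. The key property of the rule is that no level is overloaded, although the requests using it have different positions and arrival times.

\begin{lemma}\label{lem:level}
For every level $z>0$ and every time $s$, the sum of $c_i(z)$ over the events $i$ with $a_{j(i)}\le s\le t_i$ is at most $1$.
\end{lemma}

Consequently, a service of depth $y$ lets \Opt avoid accepted penalties of total value at most $y$, which gives the following bound.

\begin{lemma}\label{lem:dual}
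It holds that $\sum_i\alpha_i\le\Opt(\sigma)$.
\end{lemma}

\subsection{Competitive Algorithm}

The algorithm uses two random numbers. One selects the levels to which it listens, and the other one determines when these levels act.

\begin{quote}
\emph{Algorithm \Grid: draw $\xi$ and $\theta$ independently and uniformly from $[0,1)$, and let $b_k:=e^{k+\xi}$ for $k\in\ints$. Process the events by the marking rule. If an event raises $M(b_k)$ from $v$ to $v'$ and the interval $(v,v']$ contains a point of $\theta+\ints$, then level $b_k$ \emph{fires}. If some level fires, take the highest such level $b_k$ and immediately perform a service of depth $b_{k+1}$.}
\end{quote}

The highest firing level exists, as event $i$ adds no marks above $x_{j(i)}$. The next lemma says that a unit of marks costs $e$ in expectation, and that $\lambda_i$ can be read as a probability.

\begin{lemma}\label{lem:round}
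\Grid meets all deadlines. Its expected service cost is at most $e\cdot\sum_i\int_0^\infty\mu_i(z)\,dz$, and it pays the penalty of event $i$ with probability at most $1-\lambda_i$.
\end{lemma}

The function $F$ is chosen so that these two costs add up to a fixed multiple of $\alpha_i$. Below, we use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem:step}
For every event $i$, it holds that $e\cdot\int_0^\infty\mu_i(z)\,dz+(1-\lambda_i)\cdot\Delta_i\le\rho\cdot\alpha_i$.
\end{lemma}

Theorem~\ref{thm:upper} follows by summing this inequality over all events.

\section{Lower Bound for Randomized Algorithms: Proof Overview}\label{sec:randlb}

Here we describe the ideas behind Theorem~\ref{thm:randlb}. The complete proof is in Appendix~\ref{app:randlb}.

\paragraph{Adversarial distribution.}
The input is a long sequence of independent phases. A phase starts with one request at each of the points $1,\dots,L$. The adversary then visits positions $1=h_0<h_1<h_2<\cdots$, where the gaps $\gamma_i=\ln(h_i/h_{i-1})$ are independent and exponentially distributed. In stage $i$, the request at $\lceil h_i\rceil$ accrues delay for a random time. With probability $h_{i-1}/h_i$, the stage ends with the deadline of this request, and otherwise the phase is over.

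The phase thus survives position $h_i$ with probability $1/h_i$, as in the standard hard distribution for online bidding. In addition, an algorithm that has not yet served the active request faces a ski rental problem. If it waits, it pays the delay, and if it serves, the service may turn out to be needless. Since the gaps are memoryless, it cannot predict which of the pending requests will become active.

\paragraph{The potential.}
Let $s_i$ be the logarithm of the ratio between the depth served by the end of stage $i$ and $h_i$. Such a lead is useful, as it lets the algorithm skip later stages. We assign to it the value
\begin{equation}\label{eq:V}
 V(s):=\frac{7}{3}\cdot s+\frac13+\frac29\cdot e^{-3s}.
\end{equation}
We show that a lead can never be bought for less than its value, and that an algorithm which is overtaken in stage $i$ loses an additional $2\gamma_i/3$. The exponential term in \eqref{eq:V} makes the expected amortized cost of a stage independent of the current lead: it equals $7/9$. On the other hand, there is an offline solution that pays $49/180$ per stage in expectation. The quotient of these numbers is $20/7$.

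\section{Deterministic Algorithms}\label{sec:det}

The upper bound of Theorem~\ref{thm:det} follows the approach of \citet{BBC13}. As their analysis concerns linear delays, we give a short version that applies to our model. Let \emph{block} $k$ be the interval $(2^{k-1},2^k]$, for $k\in\ints$.

\begin{quote}
\emph{Algorithm \Blocks: for each block, count the delay cost incurred on its requests since the block last fired. Block $k$ fires when its counter reaches $2^{k-2}$ or when one of its pending requests reaches its deadline. At that moment, perform a service of depth $2^k$ and reset this counter only.}
\end{quote}

\begin{lemma}\label{lem:blocks}
\Blocks is $5$-competitive.
\end{lemma}

For the lower bound, the adversary always lets the shallowest pending request accrue delay. The services of the algorithm then form a sequence of bids, which costs it a factor of $4$. Moreover, all delay present in the instance is paid by the algorithm, and an offline solution may choose to pay just this delay. This contributes the additional $1$.

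\begin{lemma}\label{lem:detlb}
No deterministic non-clairvoyant algorithm has competitive ratio smaller than $5$.
\end{lemma}

The two lemmas are proved in Appendix~\ref{app:det}, and together they yield Theorem~\ref{thm:det}.

\section{Conclusions}

We showed that randomization helps for line aggregation with arbitrary delays, by lowering the best competitive ratio from $5$ to $3.25$, below the deterministic lower bound of $4$. For non-clairvoyant algorithms, we determined the deterministic ratio, and we placed the randomized one between $20/7$ and $3.25$.

Two questions remain. The first one is the exact randomized ratio without clairvoyance. Our algorithm treats the levels separately and always overshoots by the same factor, so we do not expect it to be optimal. The second one is whether a clairvoyant algorithm can achieve the ratio $e$. Our lower bounds do not rule this out, as they hide which requests will accrue delay. For the same reason, they do not apply to linear delays with known rates.

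\appendix

\section{Related Work}\label{app:related}

For trees of depth $D$, \citet{BBB20} gave the first algorithm whose ratio depends on $D$ only. For deadlines, the ratio was reduced to $O(D)$ by \citet{BFNT17} and to $D$ by \citet{McM21}. For delays, it was reduced to $O(D^2)$ by \citet{AT19} and to $2D$ by \citet{ACK26}. These bounds grow with the number of nodes on a path, so they do not give constants for the line. \citet{LRLT26} studied a different objective, in which a service pays only for the longest wait among its requests.

Non-clairvoyant algorithms for problems with delays were studied by \citet{ACKT20} for set cover. \citet{LUX23} examined how much clairvoyance helps in multi-level aggregation.

Our algorithm builds on two known techniques. For a single edge, \citet{BJN07} obtained the ratio $e/(e-1)$ of \citet{KKR03} by a primal-dual method. It raises fractional acknowledgments multiplicatively and rounds them with one random threshold. Our function $F$ and our threshold $\theta$ come from this method. The randomly shifted geometric grid is the optimal randomized strategy for online bidding \citep{CKNY08}, and the corresponding ratio $e$ for line aggregation with deadlines is due to \citet{Lu26}. What we add is the distribution of each penalty over the levels, which allows the two techniques to be combined.

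\section{Proofs for Section~\ref{sec:upper} (Upper Bound)}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:events}]
Suppose that the schedule serves request $j$ at time $s\le d_j$. It pays for exactly those events of $j$ that occur before $s$. All of them have penalty $\delta_j$; let $n_j$ be their number. By monotonicity, $\omega_j(s)\ge n_j\delta_j$. Furthermore, $\omega_j(t)<(n_j+1)\delta_j$ for all $t\in[a_j,s)$. Hence, $\omega_j(s)\le(n_j+1)\delta_j$, by continuity if $s>a_j$, and by $\omega_j(a_j)=0$ otherwise.

Summing over $j$ gives $P\le W\le P+\sum_j\delta_j$. As \Opt has to serve the deepest request, $\sum_j\delta_j\le\eta\cdot\max_j x_j\le\eta\cdot\Opt(\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Fix $z$ and $s$. Let $I$ be the set of events $i$ with $a_{j(i)}\le s\le t_i$ and $\mu_i(z)>0$. The remaining events of the sum have $c_i(z)=0$.

For $i\in I$, let $n_i$ be the amount of marks added to level $z$ by the events that precede $i$ and occur at time $s$ or later. Request $j(i)$ arrived by time $s$, so $n_i\le m_i(z)$. Therefore,
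\[
 n_i+\mu_i(z)\le m_i(z)+\mu_i(z)=\lambda_i\le1,
\]
and the concavity of $F$ implies
\[
 c_i(z)=F(m_i(z)+\mu_i(z))-F(m_i(z))\le F(n_i+\mu_i(z))-F(n_i).
\]
If $i<i'$ are both in $I$, then $t_i\ge s$ gives $n_{i'}\ge n_i+\mu_i(z)$. Thus, the intervals $(n_i,\,n_i+\mu_i(z)]$ for $i\in I$ are disjoint subsets of $[0,1]$. As $F$ is increasing, $\sum_{i\in I}c_i(z)\le F(1)-F(0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix an optimal schedule. By \eqref{eq:alpha} and Lemma~\ref{lem:events}, the values $\alpha_i$ of the events for which it pays sum up to at most its delay cost.

We assign each remaining event $i$ to the service that serves request $j(i)$. Consider a service of depth $y$ at time $s$, and let $I$ be the set of events assigned to it. Every $i\in I$ satisfies $a_{j(i)}\le s\le t_i$ and $x_{j(i)}\le y$. In particular, $c_i(z)=0$ for $z>y$. By Lemma~\ref{lem:level},
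\[
 \sum_{i\in I}\alpha_i=\int_0^y\sum_{i\in I}c_i(z)\,dz\le y .
\]
Hence, the values $\alpha_i$ of the remaining events sum up to at most the service cost of the schedule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Recall that the marks do not depend on $\xi$ and $\theta$. Let $M(z)=\sum_i\mu_i(z)$ denote the final value of the counter.

We start with the service cost. For a fixed $\xi$, level $b_k$ fires at most as many times as there are points of $\theta+\ints$ in $(0,M(b_k)]$. The expected number of these points is $M(b_k)$. Each firing costs at most $b_{k+1}=e\cdot b_k$. Thus, the expected service cost is at most
\[
 \sum_{k\in\ints}\int_0^1 e\cdot e^{k+\xi}\cdot M(e^{k+\xi})\,d\xi
 = e\cdot\sum_{k\in\ints}\int_{e^k}^{e^{k+1}}M(z)\,dz
 = e\cdot\sum_i\int_0^\infty\mu_i(z)\,dz .
\]

Next, fix $\xi$ and an event $i$, and let $j=j(i)$. Let $k$ be the integer with $b_k<x_j\le b_{k+1}$. Once event $i$ is processed, at least $\lambda_i$ marks have been added to level $b_k$ since request $j$ arrived. In this period, the counter $M(b_k)$ has therefore swept a half-open interval of length at least $\lambda_i$. This interval contains a point of $\theta+\ints$ with probability at least $\lambda_i$. If it does, then level $b_k$ fired after the arrival of $j$ and no later than at time $t_i$. The resulting service had depth at least $b_{k+1}\ge x_j$, so the penalty of event $i$ is not paid.

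Finally, the event $(j,d_j,\infty)$ has $\lambda_i=1$. A half-open interval of length at least $1$ contains a point of $\theta+\ints$ for every $\theta$, so request $j$ is always served by its deadline.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Consider a level $z$ with $\mu_i(z)>0$. Using $e=(\beta+u)\cdot F'(u)$, we obtain
\[
 e\cdot\mu_i(z)=\int_{m_i(z)}^{\lambda_i}(\beta+u)\cdot F'(u)\,du\le(\beta+\lambda_i)\cdot c_i(z).
\]
On the other levels, both sides are zero. Integrating over $z$ gives $e\cdot\int_0^\infty\mu_i(z)\,dz\le(\beta+\lambda_i)\cdot\alpha_i$. By \eqref{eq:alpha}, we have $(1-\lambda_i)\cdot\Delta_i=(1-\lambda_i)\cdot\alpha_i$. The sum of the two terms is thus at most $(1+\beta)\cdot\alpha_i=\rho\cdot\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run \Grid with $\eta=\eps$. It is non-clairvoyant, as it uses only the positions of released requests and the events that have already occurred. We have
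\begin{align*}
 \E[\Grid(\sigma)]
 &\le\sum_i\Big(e\cdot\int_0^\infty\mu_i(z)\,dz+(1-\lambda_i)\cdot\Delta_i\Big)+\eps\cdot\Opt(\sigma)
   &&\text{(by Lemmas~\ref{lem:events} and~\ref{lem:round})}\\
 &\le\rho\cdot\sum_i\alpha_i+\eps\cdot\Opt(\sigma)
   &&\text{(by Lemma~\ref{lem:step})}\\
 &\le(\rho+\eps)\cdot\Opt(\sigma).
   &&\text{(by Lemma~\ref{lem:dual})}\qedhere
\end{align*}
\end{proof}

\paragraph{Requests without deadlines.}
Suppose that request $j$ has no deadline and $\omega_j$ tends to infinity. By Lemma~\ref{lem:level} with $s=a_j$, the values $\alpha_i$ of its events sum up to at most $x_j$. By \eqref{eq:alpha}, one of its first $\lfloor x_j/\delta_j\rfloor+1$ events thus has $\lambda_i=1$. From then on, the request is served for every choice of $\xi$ and $\theta$, and its later events add no marks. Hence, adding sufficiently late deadlines changes the cost of neither \Grid nor \Opt, and Theorem~\ref{thm:upper} applies.

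\section{Lower Bound for Randomized Algorithms}\label{app:randlb}

In this section, we prove Theorem~\ref{thm:randlb}. We first define a random phase, then we bound the offline and the online cost of one phase, and finally we repeat the phases.

\subsection{Probability Distribution}

Fix an integer $L\ge2$. For $\gamma>0$, let $A_\gamma:=2\cdot(1-e^{-\gamma/3})$ and
\[
 g_\gamma(u):=\begin{cases}
   1/(e^{-\gamma/3}+u/2) & \text{for } 0\le u\le A_\gamma,\\
   1 & \text{for } u>A_\gamma .
 \end{cases}
\]
The function $g_\gamma$ decreases continuously from $e^{\gamma/3}$ to $1$ on $[0,A_\gamma]$, and
\begin{equation}\label{eq:intg}
 \int_0^u g_\gamma(v)\,dv=\frac{2\gamma}{3}-2\ln g_\gamma(u)\qquad\text{for every } u\in[0,A_\gamma].
\end{equation}

Let $\gamma_1,\gamma_2,\dots$ be independent exponential variables with density $3e^{-3\gamma}$. Let $h_0:=1$ and $h_i:=h_{i-1}\cdot e^{\gamma_i}$, and let $\tau$ be the first index with $h_\tau>L$. The points $\ln h_1,\ln h_2,\dots$ form a Poisson process of rate $3$. Thus,
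\begin{equation}\label{eq:tau}
 n:=\E[\tau]=1+3\ln L\qquad\text{and}\qquad\E[\gamma_\tau]\le\frac23 .
\end{equation}
The second bound holds because the gap $\gamma_\tau$ contains the point $\ln L$, and each of its two parts has expected length at most $1/3$.

A \emph{phase} starts with the arrival of one request at each of the points $1,\dots,L$. It consists of stages $1,\dots,\tau-1$, unless it is stopped earlier, and it ends with one idle unit of time. Each stage takes three units of time, and we measure the \emph{local time} $u\in[0,3)$ from its start. The \emph{target} of stage $i$ is the request of this phase at position $\lceil h_i\rceil$. We write $A_i$ and $g_i$ for $A_{\gamma_i}$ and $g_{\gamma_i}$. In stage $i$, the adversary draws an independent uniform variable $U_i\in[0,1]$ and acts as follows.
\begin{itemize}
\item The delay of the target grows at rate $h_i$ at all local times $u\in[0,A_i]$ that satisfy $U_i\le e^{-\gamma_i}\cdot g_i(u)$. These times form an initial, possibly empty, part of $[0,A_i]$.
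\item If $U_i\le e^{-\gamma_i}$, then the stage \emph{succeeds}, and the target reaches its deadline at local time $A_i$.
\item Otherwise, the stage \emph{fails}, and no further stages of this phase take place.
\end{itemize}
If the deadline of the target has already passed in an earlier stage, the stage succeeds or fails in the same way, but it does not affect any request. Delay functions are constant except as described above. Requests that receive no deadline in their phase have their deadline at the very end of the instance.

Given the gaps, let $B(i,u)$ be the event that stages $1,\dots,i-1$ succeed and $U_i\le e^{-\gamma_i}\cdot g_i(u)$. Then, for $i<\tau$,
\begin{equation}\label{eq:B}
 \Pr[B(i,u)]=e^{-\gamma_1}\cdots e^{-\gamma_i}\cdot g_i(u)=\frac{g_i(u)}{h_i}.
\end{equation}
In particular, stages $1,\dots,i$ all succeed with probability $1/h_i$.

\begin{lemma}\label{lem:offline}
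There is an offline solution for a phase which meets all deadlines within the phase, leaves the other requests for the end of the instance, and has expected cost at most $2+49n/180$. This cost includes all delay of the requests of the phase.
\end{lemma}

\begin{proof}
Let $J$ be the number of successful stages. The solution performs one service of depth $\lceil h_J\rceil\le h_J+1$ at the start of the phase. It pays delay only in the failed stage, if there is one.

Fix the gaps. As $\Pr[J\ge i]=1/h_i$ for $i<\tau$, we have
\[
 \E[h_J]=1+\sum_{i<\tau}\frac{h_i-h_{i-1}}{h_i}=1+\sum_{i<\tau}(1-e^{-\gamma_i}).
\]
By \eqref{eq:B}, the probability that $B(i,u)$ holds and stage $i$ fails is $(g_i(u)-1)/h_i$. The expected delay paid in stage $i$ is thus at most $\int_0^{A_i}(g_i(u)-1)\,du=2\gamma_i/3-A_i$, where we used \eqref{eq:intg}.

Hence, given the gaps, the expected cost is at most $2+\sum_{i\le\tau}\varphi(\gamma_i)$, where
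\[
 \varphi(\gamma):=(1-e^{-\gamma})+\Big(\frac{2\gamma}{3}-A_\gamma\Big)\ge0 .
\]
We have $\E[\varphi(\gamma_1)]=\frac14+\frac29-\frac15=\frac{49}{180}$, and the lemma follows by Wald's identity.
\end{proof}

\subsection{Cost of a Deterministic Algorithm}

We use two properties of the function $V$ defined in \eqref{eq:V}. Their proofs are deferred to Appendix~\ref{app:claims}. Note that $V$ is positive and convex on $[0,\infty)$, and $V(0)=5/9$.

\begin{claim}\label{cla:price}
For all $s\ge0$ and $g\ge1$, it holds that $g\cdot e^s-2\ln g\ge V(s)$. In particular, $e^s\ge V(s)$.
\end{claim}

\begin{claim}\label{cla:drift}
For $s\ge0$ and $\gamma>0$, let
\[
 X(s,\gamma):=\begin{cases}
  V(s)-V(s-\gamma) & \text{if }\gamma\le s,\\
  V(s)+2\gamma/3 & \text{if }\gamma>s .
 \end{cases}
\]
Then $\int_0^\infty X(s,\gamma)\cdot 3e^{-3\gamma}\,d\gamma=7/9$ for every $s\ge0$.
\end{claim}

Fix a deterministic non-clairvoyant algorithm \Det and the part of the input that precedes the phase. We may assume that \Det never serves deeper than $L$. The \emph{cost of \Det in the phase} is the cost of the services that it performs during the phase, plus the delay that it pays for the requests of the phase.

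\paragraph{The reference run.}
For fixed gaps, the \emph{reference run} is the execution of \Det on the phase in which all stages $1,\dots,\tau-1$ succeed. On the event $B(i,u)$, the information available to \Det up to local time $u$ of stage $i$ is the same as in the reference run, and hence so are its actions. By \eqref{eq:B}, the expected cost of \Det in the phase, given the gaps, is at least $\sum_{i<\tau}C_i$, where $C_i$ is the following weighted cost of stage $i$ in the reference run.
\begin{itemize}
\item A service of depth $y$ at local time $u$ contributes $g_i(u)\cdot y/h_i$.
\item If the target is pending until local time $u^\star\le A_i$, it contributes $\int_0^{u^\star}g_i(u)\,du$.
\end{itemize}

Let $z_0:=1$. For $1\le i<\tau$, let $z_i$ be the largest depth of a service in stages $1,\dots,i$ of the reference run. As \Det meets the deadlines, $\lceil h_i\rceil\le z_i\le L$. We define the \emph{lead} $s_i:=\ln(z_i/h_i)\in[0,\ln L]$, so $s_0=0$. Since \Det is non-clairvoyant, $s_i$ depends only on $\gamma_1,\dots,\gamma_i$.

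\begin{lemma}\label{lem:stage}
For $1\le i<\tau$, it holds that $C_i\ge X(s_{i-1},\gamma_i)+V(s_i)-V(s_{i-1})$.
\end{lemma}

\begin{proof}
First, assume that $\gamma_i\le s_{i-1}$. We have to show that $C_i\ge V(s_i)-V(s_{i-1}-\gamma_i)$. If $z_i=z_{i-1}$, then $s_i=s_{i-1}-\gamma_i$, and the right-hand side is zero. Otherwise, stage $i$ contains a service of depth $z_i$. As $g_i\ge1$, this service contributes at least $e^{s_i}\ge V(s_i)$ by Claim~\ref{cla:price}, which suffices as $V$ is positive.

Second, assume that $\gamma_i>s_{i-1}$, i.e., $z_{i-1}<h_i$. We have to show that $C_i\ge V(s_i)+2\gamma_i/3$. The target is pending at the start of the stage, and it is served at some local time $u^\star\le A_i$. Let $g:=g_i(u^\star)\ge1$. By \eqref{eq:intg}, the delay of the target contributes $2\gamma_i/3-2\ln g$. There are two possibilities.
\begin{itemize}
\item The service that serves the target has depth $z_i$. It contributes $g\cdot e^{s_i}$, and by Claim~\ref{cla:price},
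\[
 C_i\ge\frac{2\gamma_i}{3}+g\cdot e^{s_i}-2\ln g\ge\frac{2\gamma_i}{3}+V(s_i).
\]
\item Depth $z_i$ is reached by another service of this stage. The two services contribute at least $g$ and $e^{s_i}$, respectively. By Claim~\ref{cla:price}, $g-2\ln g\ge V(0)>0$ and $e^{s_i}\ge V(s_i)$, so the same bound follows.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:online}
The expected cost of \Det in the phase is at least $7n/9-1$.
\end{lemma}

\begin{proof}
Let $X_i:=X(s_{i-1},\gamma_i)$ for $1\le i\le\tau$. As $z_{\tau-1}\le L<h_\tau$, we have $X_\tau=V(s_{\tau-1})+2\gamma_\tau/3$. Summing Lemma~\ref{lem:stage} over the stages gives
\[
 \sum_{i<\tau}C_i\ge\sum_{i<\tau}X_i+V(s_{\tau-1})-V(0)=\sum_{i\le\tau}X_i-\frac{2\gamma_\tau}{3}-\frac59 .
\]
The event $\{\tau\ge i\}$ and the lead $s_{i-1}$ are determined by $\gamma_1,\dots,\gamma_{i-1}$. Thus, by Claim~\ref{cla:drift}, $\E[X_i\cdot\mathbf 1\{\tau\ge i\}]=\frac79\cdot\Pr[\tau\ge i]$. We may sum these expectations over $i$, because $|X_i|\le\max_{s\in[0,\ln L]}V(s)+2\gamma_i/3$ and $\E[\tau]$ is finite. Using \eqref{eq:tau}, we obtain
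\[
 \E\Big[\sum_{i<\tau}C_i\Big]\ge\frac{7n}{9}-\frac49-\frac59=\frac{7n}{9}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:randlb}]
Let $\pi$ consist of $K$ independent phases, one after another, followed by the common deadline of all remaining requests. An offline solution may follow Lemma~\ref{lem:offline} in each phase and finish with one service of depth $L$. Lemma~\ref{lem:online} applies to each phase, whatever happened before it. Hence, if \Rand is non-clairvoyant and $R$-competitive with constant $c$, the min-max principle yields
\[
 K\cdot\Big(\frac{7n}{9}-1\Big)\le R\cdot\Big(K\cdot\Big(2+\frac{49n}{180}\Big)+L\Big)+c .
\]
We let first $K$ and then $L$ tend to infinity. As $n=1+3\ln L$, we get $R\ge\frac79\cdot\frac{180}{49}=\frac{20}{7}$.
\end{proof}

\subsection{Proofs of the Technical Claims}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{cla:price}]
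We first show that $V(s)\le e^s$ for $s\ge\ln2$. With $z=e^s\ge2$, this reads
\[
 q(z):=z-\frac73\ln z-\frac13\ge\frac{2}{9z^3}.
\]
The function $q$ decreases on $(0,7/3]$ and increases afterwards. For $z\in[2,2.15]$, we have $q(z)\ge q(2.15)>0.03>1/36\ge2/(9z^3)$. For $z\ge2.15$, we have $q(z)\ge q(7/3)>0.0225>2/(9z^3)$.

If $s\ge\ln2$, then $g\cdot e^s-2\ln g$ is non-decreasing in $g\ge1$. It is therefore at least $e^s\ge V(s)$.

If $s<\ln2$, consider the linear function $\ell(v):=2v+2-2\ln2$. It is the tangent to $e^v$ at $v=\ln2$, so
\[
 g\cdot e^s-2\ln g\ge\ell(s+\ln g)-2\ln g=\ell(s).
\]
We have $V(0)=5/9<2-2\ln2=\ell(0)$ and $V(\ln2)\le2=\ell(\ln2)$. As $V$ is convex, $V\le\ell$ on $[0,\ln2]$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:drift}]
Integrating the three terms of $V$ separately, we obtain
\begin{align*}
 \int_0^s V(s-\gamma)\cdot3e^{-3\gamma}\,d\gamma
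 &=\frac73\Big(s-\frac{1-e^{-3s}}{3}\Big)+\frac{1-e^{-3s}}{3}+\frac{2s}{3}\cdot e^{-3s}\\
 &=V(s)-\frac79+\Big(\frac29+\frac{2s}{3}\Big)\cdot e^{-3s}.
\end{align*}
Moreover,
\[
 \int_s^\infty\frac{2\gamma}{3}\cdot3e^{-3\gamma}\,d\gamma=\Big(\frac29+\frac{2s}{3}\Big)\cdot e^{-3s}.
\]
The integral in the claim equals $V(s)$ minus the first quantity plus the second one, which is $7/9$.
\end{proof}

\section{Proofs for Section~\ref{sec:det} (Deterministic Algorithms)}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
The firing times of block $k$ split the time axis into \emph{epochs} of the form $(t',t]$. The last epoch is unbounded and contains no firing. A firing serves all pending requests of the block. Hence, the delay counted in an epoch comes only from the requests of the block that arrive in this epoch, and we may ignore epochs without such requests.

For each remaining epoch, \Blocks pays at most $2^{k-2}$ for delay and at most $2^k$ for a service, i.e., at most $5\cdot2^{k-2}$. We charge $2^{k-2}$ to a fixed optimal schedule.
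\begin{itemize}
\item If this schedule has a service of depth greater than $2^{k-1}$ during the epoch, we charge the segment $(2^{k-2},2^{k-1}]$ of that service.
\item Otherwise, it serves none of the requests of the epoch until the epoch is over. As it is feasible, the epoch is bounded and did not end with a deadline. Thus, the counter reached $2^{k-2}$, and the optimal schedule pays at least this much delay for the same requests. We charge this delay.
\end{itemize}
Epochs of one block are disjoint in time, and different blocks use disjoint segments and different requests. Therefore, no part of the optimal cost is charged twice.
\end{proof}

For the lower bound, we need a finite version of the bound $4$ for online bidding \citep{CKNY08}. We include the standard argument for completeness.

\begin{claim}\label{cla:bid}
For every $R\in[1,4)$, there is a number $B(R)$ with the following property. If integers $0=y_0<y_1<\dots<y_N$ satisfy $S_k:=y_1+\dots+y_k\le R\cdot(y_{k-1}+1)$ for all $k\in\{1,\dots,N\}$, then $y_N\le B(R)$.
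\end{claim}

\begin{proof}
Choose $R'\in(R,4)$ and an integer $k_0\ge1$ with $R\cdot(1+1/k_0)\le R'$. As $y_k\ge k$, we have $S_{k+1}\le R'\cdot y_k$ for $k_0\le k<N$. Let $r_k:=S_{k+1}/S_k>1$. If $N>k_0$, then $r_{k_0}\le R'$, and for $k_0<k<N$,
\[
 r_k\le R'\cdot\frac{S_k-S_{k-1}}{S_k}=R'\cdot\Big(1-\frac{1}{r_{k-1}}\Big)\le\frac{R'}{4}\cdot r_{k-1}.
\]
Since $R'/4<1$ and all $r_k$ exceed $1$, the length $N$ is bounded by a function of $R$. As $y_k\le R\cdot(y_{k-1}+1)$, so is $y_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detlb}]
Fix a deterministic non-clairvoyant algorithm \Det, a real $R\in[1,4)$, and an integer $L>B(R)$. We may assume that \Det uses only depths from $\{1,\dots,L\}$. The instance consists of $K$ phases, separated by idle time. All requests have their deadline at its very end.

A phase starts with one request at each of the points $1,\dots,L$. Let $y_0:=0$. In stage $k\ge1$, the delay of the request at $y_{k-1}+1$ grows at rate $1$ until \Det serves this request, and then it stays constant. All other delays are constant during the stage. Let $y_k$ be the depth of the service that ends the stage, let $S_k:=y_1+\dots+y_k$, and let $W_k$ be the total delay accrued in stages $1,\dots,k$. This construction is valid because the actions of \Det up to any time do not depend on later delays. The phase ends in one of two ways, and in each of them we define an offline cost $O$ for the phase.
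\begin{itemize}
\item The delay accrued in one stage reaches $5L$. We let $O:=L$, which is the cost of serving all requests on arrival. \Det pays at least $5L\ge(R+1)\cdot O$.
\item Stage $k$ ends with $S_k>R\cdot(y_{k-1}+1)$. An offline solution may perform no service and pay $W_k$. It may also serve depth $y_{k-1}+1$ at the start of the phase and pay no delay. We let $O:=\min\{W_k,\,y_{k-1}+1\}$. \Det pays at least
\[
 S_k+W_k\ge R\cdot(y_{k-1}+1)+W_k\ge(R+1)\cdot O.
\]
\end{itemize}
By Claim~\ref{cla:bid} and $L>B(R)$, the phase ends at the latest in the stage in which $y_k=L$.

The offline solution clears all remaining requests with one final service of depth $L$. Summing over the phases, the resulting instance $\sigma$ satisfies $\Det(\sigma)\ge(R+1)\cdot(\Opt(\sigma)-L)$. Moreover, $\Det(\sigma)\ge K$, as \Det pays at least $1$ in each phase. Since $K$ can be arbitrarily large, the competitive ratio of \Det is at least $R+1$. The lemma follows as $R$ tends to $4$.
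\end{proof}

\end{document}
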